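\documentclass[letterpaper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\text{d}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}

\title{Spiral solutions and an anisotropic Calder\'on-type problem with prescribed nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^arstea has shown that, in dimension 3 and higher, a smooth, symmetric, elliptic matrix $\gamma$ can be reconstructed from the Dirichlet-to-Neumann map of the equation $\nabla\cdot(\gamma\nabla u+|\nabla u|^{p-2}\nabla u)=0$, $p\neq2$. This paper gives a short proof which uses neither linearization nor regularity theory. The Dirichlet data are multiples of the explicit $p$-harmonic functions $|(1+tz)^c|$. A convexity inequality and the binomial series then lead to a formula for the Fourier transform of $\gamma$. The same proof covers dimension 2 and bounded measurable coefficients.
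\end{abstract}

\section{Introduction}\label{introduction}

Let $\dom$ be a bounded Lipschitz domain in $\R^n$, $n\geq2$. To an elliptic boundary value problem
\begin{equation}
\left\{\begin{array}{l}\nabla\cdot (A(x,u,\nabla u)\nabla u)=0,\\[5pt] u|_{\pr\dom}=f,\end{array}\right.
\end{equation}
one associates the Dirichlet-to-Neumann map, which sends $f$ to the boundary flux $\nu\cdot A\nabla u|_{\pr\dom}$. The problem of finding $A$ from this map goes back to Calder\'on \cite{Ca}. For scalar $A$, uniqueness theorems were proved in \cite{SyUh}, \cite{Na} in the linear case, and in \cite{CarFeKiKrUh} in the quasilinear case.

For matrix valued $A$, Tartar noticed (see \cite{KoVo}) that changes of variables which fix the boundary are invisible in the data. Uniqueness up to such changes, for linear equations with $n\geq3$, was obtained for a class of real analytic coefficients in \cite{LeeUh}, and has recently been announced for smooth ones in \cite{OAI}. Nonlinear equations are most often treated by differentiating with respect to the Dirichlet data, as in \cite{Is}, \cite{LaLiiLinSa}. Inverse problems involving the $p$-Laplacian are studied in \cite{SaZh}, \cite{BrKaSa}, \cite{CarKa}, \cite{CarFe}, \cite{LinLin}, \cite{QiXuZhZh}, among others.

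The equation considered here is the one from \cite{Car}. Fix $p\in(1,2)\cup(2,\infty)$ and put $q=\max\{2,p\}$. Let $\gamma$ be a real $n\times n$ matrix with entries in $L^\infty(\dom)$ such that, for some $\lambda>0$,
\begin{equation}\label{eq-elliptic}
y\cdot\gamma(x)y\geq\lambda|y|^2\quad\text{for a.e. }x\in\dom\text{ and all }y\in\R^n.
\end{equation}
The boundary value problem is
\begin{equation}\label{eq}
\left\{\begin{array}{l}\nabla\cdot (\gamma\nabla u+|\nabla u|^{p-2}\nabla u)=0,\\[5pt] u|_{\pr\dom}=f.\end{array}\right.
\end{equation}
As a function of $u-f$, the negative of the left hand side is a bounded, continuous, strictly monotone, coercive map from $W_0^{1,q}(\dom)$ to its dual. Such maps are bijective by the Browder--Minty theorem, which settles the forward problem.
\begin{thm}[e.g. \mbox{\cite[Chapter 2, \S2]{Lio}}]\label{thm-existence}
For each real valued $f\in W^{1,q}(\dom)$, problem \eqref{eq} has exactly one weak solution $u\in f+W_0^{1,q}(\dom)$.
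\end{thm}
\noindent The Dirichlet-to-Neumann map is given by
\begin{equation}\label{eq-DN}
\langle\Lambda_\gamma(f),\varphi\rangle=\int_\dom(\gamma\nabla u+|\nabla u|^{p-2}\nabla u)\cdot\nabla\varphi\dd x,\quad\varphi\in W^{1,q}(\dom).
\end{equation}
This depends only on the traces of $f$ and $\varphi$. In the smooth setting of \cite{Car} it equals, by the divergence theorem, the integral over $\pr\dom$ of $\varphi$ times the classical flux. The result to be proved is the following.
\begin{thm}\label{thm-main}
Explicit formulas recover $\frac12(\gamma+\gamma^T)$ from $\Lambda_\gamma$. In particular, they recover every symmetric $\gamma$.
\end{thm}
The formulas are \eqref{eq-limit}, \eqref{eq-moments}, \eqref{eq-G}, and \eqref{eq-solved}. For $n\geq3$ and smooth $\dom$ and $\gamma$, this is the main theorem of C\^arstea \cite[Theorem 2]{Car}. The symmetry of $\gamma$ is tacit in that paper, where it is used in section 5, and it cannot be dropped. Indeed, for $n\geq3$ and $0\neq\psi\in C_c^\infty(\dom)$, let $B_{jk}=\sum_{l=1}^3\varepsilon_{jkl}\pr_l\psi$ if $j,k\leq3$, with $\varepsilon_{jkl}$ the permutation symbol, and let $B_{jk}=0$ otherwise. Then $B$ is antisymmetric, and integration by parts gives $\int_\dom B\nabla u\cdot\nabla\varphi\dd x=0$ for smooth $u,\varphi$, hence for all $u,\varphi\in W^{1,q}(\dom)$. So $\gamma+B$ has the same ellipticity bounds and the same Dirichlet-to-Neumann map as $\gamma$.

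The only earlier proof that I know of is the one in \cite{Car}. Its method is also applied to the double phase equation in \cite{CarZi}. That proof uses the $C^{1,\beta}$ estimates of \cite{Lie} and Schauder theory to find a corrector term in the expansion of solutions. It then linearizes the $p$-Laplace equation at affine functions, inserts two families of complex exponentials into the resulting identity, and expands in a large parameter. Both families need three independent directions.

From \cite{Car} I keep the idea of scaling $p$-harmonic Dirichlet data so that the nonlinear term dominates. After that the proof proceeds differently. First, the flux is paired only with the data that produced it. No corrector appears, and convexity is enough to show that $\Lambda_\gamma$ gives
\begin{equation}
Q(v)=\int_\dom\nabla v\cdot\gamma\nabla v\dd x
\end{equation}
for smooth $p$-harmonic $v$. Second, as in Calder\'on's treatment of the linearized problem \cite{Ca}, $\hat\gamma$ is computed from the values of $Q$ on explicit solutions. The ones used here are the planar spirals $v=r^\alpha e^{\beta\theta}$, with pole outside $\dom$. The main observation is that for these functions $\nabla v\otimes\nabla v$ is a \emph{linear} function of the Hessian of $v^2$, and this linear function does not depend on the pole. Expanding $v^2$ with respect to the position of the pole produces every monomial in the two variables of the plane. One may therefore replace $v^2$ by $e^{-i\xi\cdot x}$.

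The spirals themselves are classical. They belong to the family of solutions $r^kf(\theta)$ studied by Aronsson \cite{Ar1}; see also \cite{Ar2}. Comparing energies by convexity is also a standard device, used for the weighted $p$-Laplacian in \cite{BrKaSa}. Variational proofs that solutions with large or small data approach those of a $p$-Laplace problem can be found in \cite{Co1}, \cite{Co2}. What is needed of these ideas is proved below.

Section \ref{spirals} introduces the spirals. Section \ref{asymptotics} obtains $Q(v)$ from $\Lambda_\gamma$, for both ranges of $p$ at once. The reconstruction of $\gamma$ is carried out in section \ref{proof-main-thm}.

\section{Spiral solutions of the $p$-Laplace equation}\label{spirals}

Let $e_1,e_2\in\R^n$ be any orthonormal pair, and write
\begin{equation}
\zeta=e_1+ie_2,\quad z=\zeta\cdot x,\quad \pr=\tfrac12\bar\zeta\cdot\nabla,\quad\bar\pr=\tfrac12\zeta\cdot\nabla.
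\end{equation}
The dot product is complex bilinear, so $\pr$ and $\bar\pr$ are the usual derivatives in $z$ and $\bar z$. Let $\delta=\sup_{x\in\dom}|x|$. For $\sigma\in\R$ and $t\in\C$ with $|t|\delta<1$, set
\begin{equation}\label{eq-spiral}
v_t(x)=\left|(1+tz)^c\right|,\qquad c=\frac{p-2}{p-1+i\sigma},
\end{equation}
using the principal branch of the power. The function $v_t$ is real, positive, and smooth in a neighborhood of $\overline\dom$.

It is also $p$-harmonic. For $t=0$ it is constant. For $t\neq0$, the map $z\mapsto1+tz$ is a similarity of the plane, and the $p$-Laplace equation is unaffected by similarities or by the addition of dummy variables. Writing $1+tz=re^{i\theta}$ and $c=\alpha-i\beta$, it is thus enough to consider $v=r^\alpha e^{\beta\theta}$ in planar polar coordinates. Here $\nabla v=r^{-1}v(\alpha e_r+\beta e_\theta)$ and $|\nabla v|=|c|r^{-1}v$, so
\begin{equation}
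\begin{split}
\nabla\cdot(|\nabla v|^{p-2}\nabla v)
&=\frac{|c|^{p-2}}{r}\left[\alpha\,\pr_r(r^{2-p}v^{p-1})+\beta\,\pr_\theta(r^{1-p}v^{p-1})\right]\\[5pt]
&=|c|^{p-2}r^{-p}v^{p-1}\left[(p-1)|c|^2-(p-2)\alpha\right].
\end{split}
\end{equation}
The last bracket is zero because $\alpha/|c|^2=\re(1/c)=(p-1)/(p-2)$.

Two properties of the square of $v_t$ will be used. The first is the binomial expansion
\begin{equation}\label{eq-binomial}
v_t^2=(1+tz)^c(1+\bar t\bar z)^{\bar c}=\sum_{j,k\geq0}\binom{c}{j}\binom{\bar c}{k}t^j\bar t^k z^j\bar z^k.
\end{equation}
The series converges absolutely and uniformly on $\overline\dom$, together with its derivatives in $x$. None of the binomial coefficients vanishes, since $c\notin\{0,1,2,\ldots\}$. Indeed, $c$ is not real if $\sigma\neq0$, while $0\neq c<1$ if $\sigma=0$.

For the second property, compare $\pr v_t=\frac{ct}{2(1+tz)}v_t$ with
\begin{equation}
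\pr^2(v_t^2)=\frac{c(c-1)t^2}{(1+tz)^2}v_t^2,\qquad \pr\bar\pr(v_t^2)=\frac{|ct|^2}{|1+tz|^2}v_t^2.
\end{equation}
This gives
\begin{equation}\label{eq-square}
4(\pr v_t)^2=\mu\,\pr^2(v_t^2),\qquad 4|\pr v_t|^2=\pr\bar\pr(v_t^2),
\end{equation}
with the constant
\begin{equation}\label{eq-mu}
\mu=\frac{c}{c-1}=\frac{2-p}{1+i\sigma}.
\end{equation}

\section{Small and large data asymptotics}\label{asymptotics}

Write $P(u)=\int_\dom|\nabla u|^p\dd x$, and let $v\in C^\infty(\overline\dom)$ be $p$-harmonic. The aim of this section is to prove that
\begin{equation}\label{eq-limit}
Q(v)=\lim_{s^{2-p}\to0}\frac{\langle\Lambda_\gamma(sv),sv\rangle-s^pP(v)}{s^2},
\end{equation}
where $s\to0^+$ if $p<2$, and $s\to\infty$ if $p>2$. Note that $P(v)$ does not involve $\gamma$.

Strict convexity of $y\mapsto|y|^p$ gives, for $u\in W^{1,q}(\dom)$ and $w\in W_0^{1,q}(\dom)$,
\begin{equation}\label{eq-convex}
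P(u+w)\geq P(u)+p\int_\dom|\nabla u|^{p-2}\nabla u\cdot\nabla w\dd x,
\end{equation}
with equality only if $w=0$. For $u=v$ the integral vanishes. Hence $v$ is the unique minimizer of $P$ on $v+W_0^{1,q}(\dom)$.

Put $\epsilon=s^{2-p}$, and write the solution of \eqref{eq} with $f=sv$ as $su_\epsilon$. Then $w_\epsilon=u_\epsilon-v$ belongs to $W_0^{1,q}(\dom)$, and
\begin{equation}\label{eq-epsilon}
\nabla\cdot(\epsilon\gamma\nabla u_\epsilon+|\nabla u_\epsilon|^{p-2}\nabla u_\epsilon)=0.
\end{equation}
Taking $\varphi=su_\epsilon$ in \eqref{eq-DN} shows that the quotient in \eqref{eq-limit} equals
\begin{equation}\label{eq-quotient}
Q(u_\epsilon)+D_\epsilon,\quad\text{where}\quad D_\epsilon=\frac{P(u_\epsilon)-P(v)}{\epsilon}\geq0.
\end{equation}
Apply \eqref{eq-convex} with $u=u_\epsilon$ and $w=-w_\epsilon$, and test \eqref{eq-epsilon} with $w_\epsilon$, to get
\begin{equation}
\frac{D_\epsilon}{p}\leq\frac1\epsilon\int_\dom|\nabla u_\epsilon|^{p-2}\nabla u_\epsilon\cdot\nabla w_\epsilon\dd x=-\int_\dom\gamma\nabla(v+w_\epsilon)\cdot\nabla w_\epsilon\dd x.
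\end{equation}
In view of \eqref{eq-elliptic},
\begin{equation}\label{eq-key}
\frac{D_\epsilon}{p}+\lambda\|\nabla w_\epsilon\|_{L^2(\dom)}^2\leq-\int_\dom\gamma\nabla v\cdot\nabla w_\epsilon\dd x.
\end{equation}

By the Cauchy--Schwarz inequality, \eqref{eq-key} bounds $\|\nabla w_\epsilon\|_{L^2(\dom)}$ and $D_\epsilon$ uniformly in $\epsilon$. So, as $\epsilon\to0$, $P(u_\epsilon)\to P(v)$ and $w_\epsilon$ stays bounded in the reflexive space $W_0^{1,q}(\dom)$. If $w$ is the weak limit of $w_\epsilon$ along a sequence $\epsilon\to0$, then $P(v+w)\leq P(v)$ by weak lower semicontinuity, and therefore $w=0$. Thus $w_\epsilon\rightharpoonup0$, and the right hand side of \eqref{eq-key} tends to zero. Consequently $D_\epsilon\to0$ and $\nabla u_\epsilon\to\nabla v$ in $L^2(\dom)$. By \eqref{eq-quotient}, this proves \eqref{eq-limit}.

\section{Proof of Theorem \ref{thm-main}}\label{proof-main-thm}

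From now on $\gamma$ enters only through $Q$, so it may be replaced by its symmetric part. Extend it by zero outside $\dom$, and let $\hat\gamma(\xi)=\int_\dom e^{-i\xi\cdot x}\gamma(x)\dd x$. Fix $\xi\neq0$. In the construction of section \ref{spirals}, take $e_1=\xi/|\xi|$ and any unit vector $e_2\perp\xi$. For $l,m\in\{1,2\}$ write $\gamma_{lm}=e_l\cdot\gamma e_m$, and let
\begin{equation}\label{eq-ab}
a=\zeta\cdot\gamma\zeta=\gamma_{11}-\gamma_{22}+2i\gamma_{12},\qquad b=\zeta\cdot\gamma\bar\zeta=\gamma_{11}+\gamma_{22}.
\end{equation}

\subsubsection*{Varying the pole}

Fix $\sigma\in\R$. Since $\nabla v_t=\zeta\,\pr v_t+\bar\zeta\,\overline{\pr v_t}$, the identities \eqref{eq-square} give
\begin{equation}
\nabla v_t\cdot\gamma\nabla v_t=L(v_t^2),\qquad L=\tfrac14\left(\mu a\,\pr^2+2b\,\pr\bar\pr+\bar\mu\bar a\,\bar\pr^2\right).
\end{equation}
The linear operator $L$ has bounded coefficients and is independent of $t$. Applying it to \eqref{eq-binomial} and integrating term by term,
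\begin{equation}
Q(v_t)=\sum_{j,k\geq0}\binom{c}{j}\binom{\bar c}{k}M_{jk}\,t^j\bar t^k,\qquad M_{jk}=\int_\dom L(z^j\bar z^k)\dd x.
\end{equation}
This power series converges absolutely for $|t|\delta<1$, and its sum is known from \eqref{eq-limit}. As the binomial coefficients are nonzero, every $M_{jk}$ is known:
\begin{equation}\label{eq-moments}
M_{jk}=\left[j!\,k!\binom{c}{j}\binom{\bar c}{k}\right]^{-1}\left.\pr_t^j\pr_{\bar t}^k\,Q(v_t)\right|_{t=0}.
\end{equation}

Now $e^{-i\xi\cdot x}=e^{-i|\xi|(z+\bar z)/2}$ is an everywhere convergent power series in $z,\bar z$, and
\begin{equation}
L(e^{-i\xi\cdot x})=-\frac{|\xi|^2}{8}\big(b+\re(\mu a)\big)e^{-i\xi\cdot x}.
\end{equation}
A second term by term integration yields
\begin{equation}\label{eq-G}
G_\sigma:=\int_\dom\big(b+\re(\mu a)\big)e^{-i\xi\cdot x}\dd x=-\frac{8}{|\xi|^2}\sum_{j,k\geq0}\frac{(-i|\xi|/2)^{j+k}}{j!\,k!}M_{jk}.
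\end{equation}
So $G_\sigma$ has been computed from $\Lambda_\gamma$.

\subsubsection*{Varying the exponent}

By \eqref{eq-mu} and \eqref{eq-ab}, with all Fourier transforms evaluated at $\xi$,
\begin{equation}
G_\sigma=\hat\gamma_{11}+\hat\gamma_{22}+\frac{2-p}{1+\sigma^2}\left(\hat\gamma_{11}-\hat\gamma_{22}+2\sigma\hat\gamma_{12}\right).
\end{equation}
Because $p\neq2$, the three equations with $\sigma=-1,0,1$ can be solved:
\begin{equation}\label{eq-solved}
\begin{gathered}
\hat\gamma_{11}+\hat\gamma_{22}=G_1+G_{-1}-G_0,\\[5pt]
\hat\gamma_{11}-\hat\gamma_{22}=\frac{2G_0-G_1-G_{-1}}{2-p},\qquad
\hat\gamma_{12}=\frac{G_1-G_{-1}}{2(2-p)}.
\end{gathered}
\end{equation}
This gives $y\cdot\hat\gamma(\xi)y$ for all $y$ in the span of $e_1$ and $e_2$. Every $y\in\R^n$ lies in that span for some choice of $e_2$, so polarization gives the whole symmetric matrix $\hat\gamma(\xi)$, for each $\xi\neq0$. Fourier inversion in $L^2(\R^n)$ now returns $\gamma$, and Theorem \ref{thm-main} is proved.\qed

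\begin{thebibliography}{99}

\bibitem{Ar1} G.~Aronsson. Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$. \emph{Manuscripta Math.}, 56:135--158, 1986.

\bibitem{Ar2} G.~Aronsson. On certain $p$-harmonic functions in the plane. \emph{Manuscripta Math.}, 61:79--101, 1988.

\bibitem{BrKaSa} T.~Brander, M.~Kar, and M.~Salo. Enclosure method for the $p$-Laplace equation. \emph{Inverse Problems}, 31:045001, 2015.

\bibitem{Ca} A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

\bibitem{Car} C.~I. C\^arstea. Prescribed nonlinearity helps in an anisotropic Calder\'on-type problem. arXiv:2406.14970, 2024.

\bibitem{CarFe} C.~I. C\^arstea and A.~Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. \emph{Forum Math. Sigma}, 13:e147, 2025.

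\bibitem{CarFeKiKrUh} C.~I. C\^arstea, A.~Feizmohammadi, Y.~Kian, K.~Krupchyk, and G.~Uhlmann. The Calder\'on inverse problem for isotropic quasilinear conductivities. \emph{Adv. Math.}, 391:107956, 2021.

\bibitem{CarKa} C.~I. C\^arstea and M.~Kar. Recovery of coefficients for a weighted $p$-Laplacian perturbed by a linear second order term. arXiv:2001.01436, 2020.

\bibitem{CarZi} C.~I. C\^arstea and P.~Zimmermann. Reconstruction of coefficients in the double phase problem. arXiv:2504.01691, 2025.

\bibitem{Co1} A.~Corbo Esposito, L.~Faella, G.~Piscitelli, R.~Prakash, and A.~Tamburrino. The $p$-Laplace ``signature'' for quasilinear inverse problems with large boundary data. arXiv:2309.15206, 2023.

\bibitem{Co2} A.~Corbo Esposito, L.~Faella, V.~Mottola, G.~Piscitelli, R.~Prakash, and A.~Tamburrino. The $p_0$-Laplace ``signature'' for quasilinear inverse problems. arXiv:2309.15865, 2023.

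\bibitem{Is} V.~Isakov. On uniqueness in inverse problems for semilinear parabolic equations. \emph{Arch. Rational Mech. Anal.}, 124:1--12, 1993.

\bibitem{KoVo} R.~V. Kohn and M.~Vogelius. Identification of an unknown conductivity by means of measurements at the boundary. In \emph{Inverse Problems}, SIAM-AMS Proc. 14, pages 113--123. Amer. Math. Soc., 1984.

\bibitem{LaLiiLinSa} M.~Lassas, T.~Liimatainen, Y.-H. Lin, and M.~Salo. Inverse problems for elliptic equations with power type nonlinearities. \emph{J. Math. Pures Appl.}, 145:44--82, 2021.

\bibitem{LeeUh} J.~M. Lee and G.~Uhlmann. Determining anisotropic real-analytic conductivities by boundary measurements. \emph{Comm. Pure Appl. Math.}, 42:1097--1112, 1989.

\bibitem{Lie} G.~M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 12:1203--1219, 1988.

\bibitem{LinLin} C.-L. Lin and Y.-H. Lin. A rigidity result for the weighted $p$-Laplace equation in higher dimensions. arXiv:2610.05866, 2026.

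\bibitem{Lio} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.

\bibitem{Na} A.~I. Nachman. Global uniqueness for a two-dimensional inverse boundary value problem. \emph{Ann. of Math.}, 143:71--96, 1996.

\bibitem{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, 2026.

\bibitem{QiXuZhZh} D.~Qiu, X.~Xu, Y.~Zhao, and T.~Zhou. On an inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2612.07881, 2026.

\bibitem{SaZh} M.~Salo and X.~Zhong. An inverse problem for the $p$-Laplacian: boundary determination. \emph{SIAM J. Math. Anal.}, 44:2474--2495, 2012.

\bibitem{SyUh} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125:153--169, 1987.

\end{thebibliography}

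\end{document}
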